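\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\newcommand{\U}{\mathcal{U}}

\title[Rank bounds by counting]{Rank bounds for primitive pseudo-finite permutation groups, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karhum\"aki and Ramsey showed that if $(G,X)$ is a definably primitive pseudo-finite permutation group of finite $SU$-rank, then the rank of $X$ controls the rank of $G$. We give a short proof of their theorem, with smaller bounds, by comparing ranks with cardinalities.
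\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A transitive permutation group $(G,X)$ is \emph{primitive} when a point stabiliser $G_x$ is a maximal subgroup of $G$. If the action is definable in some structure, one can ask only that $G_x$ be maximal among the proper definable subgroups, and $(G,X)$ is then \emph{definably primitive}. In finite Morley rank, Macpherson and Pillay \cite{MP} described such groups, and Borovik and Cherlin \cite{BC} bounded the rank of $G$ by a function of the rank of $X$. For pseudo-finite groups of finite $SU$-rank, the case $SU(X)=1$ was settled by Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} and by Zou \cite{Zou}, and Macpherson \cite{Mac} asked for a bound in general.

Karhum\"aki and Ramsey \cite[Theorem 4.21]{KR} found one. Their proof rests on the Liebeck--Macpherson--Tent classification of primitive groups of bounded orbital diameter \cite{LMT}, on the base size theorem of Burness, Liebeck and Shalev \cite{BLS}, and on rank computations in the flag varieties of Chevalley groups and of twisted Chevalley groups. We prove the following without any of these.

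\begin{theorem*}[Theorem \ref{th:main}]
Let $(G,X)$ be a pseudo-finite definably primitive permutation group of finite $SU$-rank, and let $r=SU(X)$. If $G_x$ is finite, then $SU(G)=r$. If $G_x$ is infinite, we have the following.
\begin{enumerate}
\item If $\Rad(G)\neq1$, then $SU(G)\le r^2+3r$, and $SU(G)\le 2$ when $r=1$.
\item If $\Rad(G)=1$, then $(G,X)$ is
\begin{enumerate}
\item of almost simple type, with $SU(G)\le r^2+2r$, or
\item of simple diagonal action type, with $SU(G)\le 2r$, or
\item of product action type, with $SU(G)\le r^2+2r$.
\end{enumerate}
\end{enumerate}
\end{theorem*}

The bounds in \cite{KR} are $r+(r^2+1)r$ in (1), $2r$ in (2)(b), and $8r^2+2r$ in (2)(a) and (2)(c). They follow from ours for every $r\ge1$. The bound in (2)(a) is attained by $\mathrm{PGL}_{r+1}(F)$ acting on $\mathbb{P}^r(F)$, where $F$ is a pure pseudo-finite field.

The argument has two parts. The first is that, over a definable field, rank can be read off from cardinality, whatever extra structure the field carries.

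\begin{theorem*}[Theorem \ref{th:count}]
In an ultraproduct of finite structures which has finite $SU$-rank, let $F$ be an infinite definable field and $Y\subseteq F^a$ a nonempty definable set. Then $SU(Y)/SU(F)$ is the standard part of $\log|Y|/\log|F|$.
\end{theorem*}

For pure fields this follows from the estimates of Chatzidakis, van den Dries and Macintyre \cite{CDM}. Comparisons of an abstract dimension with counting are due to Hrushovski and Wagner \cite{HW}, following Larsen and Pink \cite{LP}. We give a direct proof by random affine maps, borrowing the hashing method of Sipser \cite{Sip} and of Goldwasser and Sipser \cite{GS}. Case (2) of the main theorem then reduces to looking up the orders and the minimal permutation degrees of the finite groups of Lie type. No information about the structure of the point stabiliser in a simple group is needed, and twisted groups require no separate treatment.

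The second part is the affine case. Here Clifford theory shows that either there is an infinite ring of scalars, which gives a base of size at most $r$, or $G_x$ is a simple group up to finite index and finite centre, and the first part applies. Like \cite{KR}, we rely on the classification of finite simple groups (CFSG).

Section~\ref{sec:prelim} states the results that we quote. In Section~\ref{sec:count} we prove Theorem~\ref{th:count} and apply it to simple and semi-simple groups. The main theorem is proved in Section~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

By \emph{definable} we mean interpretable with parameters. We write $\Rad(G)$ for the subgroup generated by the soluble normal subgroups of $G$. Thus $\Rad(G)\ne1$ exactly when $G$ has a nontrivial abelian normal subgroup, that is, when some nontrivial element commutes with all of its conjugates.

\subsection{Ultraproducts}
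The hypotheses and conclusions of the main theorem depend only on the theory of the ambient pseudo-finite structure. So we work throughout in an infinite ultraproduct of finite structures, along an ultrafilter $\U$, whose theory is supersimple of finite $SU$-rank (see also Remark~\ref{rem:reduct}).

A set is \emph{internal} if it has the form $Y=\prod Y_i/\U$. It then has a nonstandard cardinality $|Y|$. Definable sets are internal, and an internal set is either finite or uncountable. We apply facts about finite objects to internal ones by {\L}o\'s' Theorem. The word `internally' marks a property that is read in almost all factors; without it, `finite', `simple' and `irreducible' have their literal meanings. For a definable group $H$ we put $\Soc(H)=\prod\Soc(H_i)/\U$.

\subsection{Rank and indecomposability}
We use these properties of the $SU$-rank of nonempty definable sets \cite{Wag}. It is zero exactly on finite sets, it does not increase under definable maps, it is additive on products, and the rank of a finite union is the largest rank of a member. For definable groups $L\le H$ we have $SU(H)=SU(L)+SU(H/L)$. In particular, a chain of definable subgroups of $H$ has at most $SU(H)$ steps of infinite index.

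\begin{fact}[Indecomposability Theorem, {\cite[Theorem 5.4.5]{Wag}}]\label{f:indec}
Let $\mathcal{Y}$ be a family of definable subsets of a definable group $H$, invariant under a group $\Sigma$ of definable automorphisms of $H$. There is a definable $\Sigma$-invariant subgroup $N$, contained in a finite product $Y_1^{\pm1}\cdots Y_k^{\pm1}$ with $Y_j\in\mathcal{Y}$, such that each member of $\mathcal{Y}$ meets only finitely many cosets of $N$.
\end{fact}

Note that $N$ is infinite as soon as some member of $\mathcal{Y}$ is.

\subsection{Simple groups of Lie type}
A \emph{Lie type} includes the Lie rank and may be twisted. We write $T(q)$ for the finite simple group of a given type with field parameter $q$. For the orders and automorphism groups in the next fact see \cite[Section 5.1]{KL}; the minimal degrees are collected in \cite[Table 4]{GMPS}.

\begin{fact}\label{f:orders}
For each Lie type there is a constant $c$ such that $q^D/c\le|T(q)|\le cq^D$, $|\Out(T(q))|\le c\log q$, and every proper subgroup of $T(q)$ has index at least $q^m/c$, where $D$ and $m$ are as follows.
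\[
\begin{array}{c|ccc}
 & A_n,\ {}^2A_n & B_n,\ C_n\ (n\ge2) & D_n,\ {}^2D_n\ (n\ge4)\\ \hline
D & n^2+2n & 2n^2+n & 2n^2-n\\
m & n & 2n-1 & 2n-2
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
 & {}^2B_2 & {}^2G_2 & G_2 & {}^3D_4 & {}^2F_4 & F_4 & E_6,\ {}^2E_6 & E_7 & E_8\\ \hline
D & 5 & 7 & 14 & 28 & 26 & 52 & 78 & 133 & 248\\
m & 2 & 3 & 5 & 9 & 10 & 15 & 16 & 27 & 57
\end{array}
\]
\end{fact}

All we need from these tables is that $D\le m(m+2)$. The same numerical comparison is made for parabolic subgroups of Chevalley groups in \cite[Proposition 2.3]{KR2}. We also use that $T(q)$ is generated by two elements \cite{St} and that, like every non-abelian finite simple group, it contains a Klein four-group.

We call an infinite internal group $T$ \emph{of Lie type} if $T=\prod T(q_i)/\U$ for a single Lie type.

\begin{fact}[Ryten {\cite[Chapter 5]{Ryt}}; see {\cite[Section 4.1]{Mac}}]\label{f:ryten}
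For a fixed Lie type, the groups $T(q)$ are uniformly bi-interpretable, over parameters, with the fields $\mathbb{F}_q$ (expanded by an automorphism for the Suzuki and Ree types). In particular, if $T=\prod T(q_i)/\U$ is definable, then so is the field $F=\prod\mathbb{F}_{q_i}/\U$, and matrix entries give a definable injection $T\to F^a$ for some $a\in\mathbb{N}$.
\end{fact}

\subsection{Finite primitive groups}

\begin{fact}[O'Nan--Scott Theorem, \cite{LPS}]\label{f:ons}
A finite primitive group $(G,X)$ with $\Rad(G)=1$ has socle $M\cong T^k$, with $T$ non-abelian simple, and is of one of the following types.
\begin{enumerate}[(a)]
\item Almost simple: $k=1$.
\item Simple diagonal action: $k\ge2$, and $M_x$ projects isomorphically onto each factor.
\item Product action: $X=Y^\ell$ with $\ell\ge2$, $G\le H\wr\mathrm{Sym}_\ell$ and $M=\Soc(H)^\ell$, where $(H,Y)$ is primitive of type (a) or (b).
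\item Twisted wreath action: $M_x=1$.
\end{enumerate}
\end{fact}

As in \cite{KR}, a pseudo-finite permutation group has one of these types if it is elementarily equivalent to an ultraproduct of finite primitive groups of that type.

\section{Rank and cardinality}\label{sec:count}

\subsection{Counting over a field}
Let $F$ be an infinite definable field and let $q=|F|$. For a nonempty definable $Y\subseteq F^a$, let $\delta(Y)\in[0,a]$ be the standard part of $\log|Y|/\log q$.

\begin{thm}\label{th:count}
For every nonempty definable $Y\subseteq F^a$ we have $SU(Y)=\delta(Y)\,SU(F)$.
\end{thm}

\begin{proof}
Put $f=SU(F)$ and fix $b\in\mathbb{N}$. Let $h\colon F^a\to F^b$ be a uniformly random affine map, probabilities being computed in the finite factors. The values of $h$ at distinct points are uniform and pairwise independent. Every affine map is definable.

\emph{If $|Y|\le q^{b-1}$, then $SU(Y)\le bf$.} Say that $h$ isolates $y\in Y$ if no other point of $Y$ has the same image. For a given $y$, this fails with probability at most $|Y|q^{-b}\le1/q$. If we choose $a+1$ maps independently, the expected number of points isolated by none of them is at most $q^aq^{-a-1}<1$. So there are $h_0,\dots,h_a$ such that each point of $Y$ is isolated by some $h_j$. The points isolated by $h_j$ form a definable set which $h_j$ injects into $F^b$, and the claim follows.

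\emph{If $|Y|\ge q^{b+1}$, then $SU(Y)\ge bf$.} For a given $z\in F^b$, the number of $y\in Y$ with $h(y)=z$ has mean $\mu=|Y|q^{-b}\ge q$ and variance at most $\mu$. By Chebyshev's inequality it vanishes with probability at most $1/q$. If we choose $b+1$ maps independently, the expected number of $z$ missed by all of them is at most $q^bq^{-b-1}<1$. So $F^b=h_0(Y)\cup\dots\cup h_b(Y)$ for some $h_0,\dots,h_b$, and the claim follows.

Now apply both claims to the power $Y^n\subseteq F^{an}$, which has $\delta(Y^n)=n\delta(Y)$. Allowing for rounding, we get
\[
(n\delta(Y)-3)f\le n\,SU(Y)\le(n\delta(Y)+3)f.
\]
Divide by $n$ and let $n$ tend to infinity.
\end{proof}

\subsection{Simple and semi-simple groups}

\begin{cor}\label{cor:simple}
Let $T$ be a definable group of Lie type, let $R<T$ be a proper definable subgroup, and let $s=SU(T/R)$. Then $SU(T)\le s^2+2s$.
\end{cor}

\begin{proof}
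Regard $T$ as a subset of $F^a$ by Fact~\ref{f:ryten}, and put $f=SU(F)\ge1$. Theorem~\ref{th:count} and Fact~\ref{f:orders} give $SU(T)=Df$ and $s=(\delta(T)-\delta(R))f\ge mf$. Hence $SU(T)\le mf(m+2)\le s(s+2)$.
\end{proof}

The description of the socle in the next lemma, and the use of centraliser chains to obtain it, are standard; compare \cite[Section 4.2]{Mac} and \cite[Lemma 2.10]{KR}. For the finiteness of the index, counting replaces the theorem of Zou \cite{Zou} on field automorphisms that is used in \cite{KR}.

\begin{lem}\label{lem:socle}
Let $H$ be a definable group with no nontrivial internal abelian normal subgroup. Then $\Soc(H)=T_1\times\dots\times T_k$ for some $k\in\mathbb{N}$, where each $T_j$ is a definable non-abelian simple group which is finite or of Lie type. Moreover, $\Soc(H)$ has finite index in $H$.
\end{lem}

\begin{proof}
Internally, $\Soc(H)$ is a direct product of non-abelian simple groups, which are permuted by $H$, and its centraliser is trivial.

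Suppose that $L_1,\dots,L_n\le H$ commute pairwise and that each $L_j$ has an element $t_j$ with infinitely many $L_j$-conjugates. Then each step of the chain $C_H(t_1,\dots,t_j)$ has infinite index, so $n\le SU(H)$. If the socle had infinitely many factors, we could find such $L_j$ for every $n$, by dividing the factors into $n$ infinite internal batches. We could also do so if a factor were alternating of infinite degree, or classical of infinite Lie rank, using commuting copies of $\mathrm{Alt}_\nu$, or of central quotients of $\mathrm{SL}_\nu$, with $\nu$ infinite. So by CFSG there are finitely many factors, each finite or of Lie type.

Let $T$ be an infinite factor, internally generated by $g_1,g_2$. Then $C_H(T)=C_H(g_1,g_2)$ is definable, and hence so is $N_H(T)=\{h:g_1^h\notin C_H(T)\}$. Every nontrivial conjugacy class of $T$ is infinite, because $T$ is infinite and internally simple. Fact~\ref{f:indec}, applied to the $N_H(T)$-class of $g_1$, gives an infinite definable normal subgroup of $T$. Being internal, it equals $T$, so $T$ is definable. The same argument now shows that every nontrivial class of $T$ generates $T$, so $T$ is simple.

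The map $h\mapsto(g_1^h,g_2^h)$ injects $A=N_H(T)/C_H(T)$ definably into $T^2\subseteq F^{2a}$, where $F$ is the field of Fact~\ref{f:ryten}. By Fact~\ref{f:orders} we have $|T|\le|A|\le c|T|\log|F|$, so Theorem~\ref{th:count} gives $SU(A)=SU(T)$. This equality is trivial for a finite factor. Finally, $\bigcap_jN_H(T_j)$ has finite index in $H$ and embeds definably in $\prod_jN_H(T_j)/C_H(T_j)$. Thus $SU(H)\le\sum_jSU(T_j)=SU(\Soc(H))$.
\end{proof}

\section{Proving the bounds}\label{sec:bounds}

\subsection{Primitivity}
The following is one direction of \cite[Theorem 3.5]{KR}, which has precursors in \cite{MP,EJMR}. As there, we apply indecomposability to conjugates of $G_x$, but the argument can be finished at once.

\begin{lem}\label{lem:prim}
If $(G,X)$ is definably primitive and $G_x$ is infinite, then $(G,X)$ is primitive.
\end{lem}

\begin{proof}
Suppose that $G_x<L<G$. Fact~\ref{f:indec}, applied to the $L$-conjugates of $G_x$, gives an infinite definable $N\unlhd L$. The definable subgroup $NG_x\le L$ is proper, so $N\le G_x$. The definable subgroup $N_G(N)$ contains $L$, so it is $G$. Hence $N$ fixes every point of $X$, which is absurd.
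\end{proof}

\subsection{Affine groups}
In this subsection, $H$ is an infinite definable group acting definably and faithfully on a definable abelian group $V$ of rank $r$. We assume that $V$ is irreducible: it has no $H$-invariant subgroups, definable or not, besides $0$ and $V$. Every nonzero orbit then generates $V$, and so is infinite. We write $\End_H(V)$ for the ring of all additive endomorphisms commuting with $H$; it is a division ring by Schur's Lemma.

Let $N\unlhd H$ be internal. Since $V$ is internally irreducible, Clifford's Theorem applies in the finite factors. So $V$ is an internal direct sum of $H$-translates of a minimal nonzero internal $N$-submodule $W$, and $H$ permutes the homogeneous components of $V$ for $N$.

\begin{lem}\label{lem:clifford}
With this notation, the following hold.
\begin{enumerate}
\item There are only finitely many homogeneous components.
\item If $N$ is infinite and definable, then $W$ is infinite, definable and irreducible for $N$, and $V$ is a direct sum of at most $r$ translates of $W$.
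\item If a conjugacy class $h^H$ is infinite, then $|V|\le|h^H|^k$ for some $k\in\mathbb{N}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vectors with finitely many nonzero components form a nonzero $H$-invariant subgroup, which must be $V$. But some vector has all of its components nonzero.

(2) By (1), $N$ acts faithfully on a sum of finitely many translates of $W$, so it induces an infinite group on $W$. Let $0\ne w\in W$. The orbit $Nw$ spans $W$ internally, so it is infinite. By Fact~\ref{f:indec}, some finite sum $\pm Nw\pm\dots\pm Nw$ contains an infinite definable $N$-submodule, and by minimality this is $W$. As $w$ was arbitrary, $W$ is irreducible. Each translate of $W$ has positive rank, so there are at most $r$ summands.

(3) The proof of (2) shows that $|V|$ is at most a finite power of $|N|$. Fact~\ref{f:indec}, applied to $h^H$, gives an infinite definable $N\unlhd H$ with $|N|$ at most a finite power of $|h^H|$.
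\end{proof}

Steps 2 to 4 below follow the familiar analysis of the normal subgroups of a finite primitive linear group, with Lemma~\ref{lem:clifford}(3) removing most of the cases.

\begin{prop}\label{prop:affine}
We have $SU(H)\le r^2+2r$. If $r=1$, then $SU(H)\le1$.
\end{prop}

\begin{proof}
\emph{Step 1: two reductions.} We use induction on $r$. Let $H_0\le H$ be definable of finite index. If $V$ is reducible for $H_0$, then it is reducible for the normal core $N$ of $H_0$. By Lemma~\ref{lem:clifford}(2), $V=W_1\oplus\dots\oplus W_e$ with $2\le e\le r$, where the $W_j$ are definable irreducible $N$-modules of rank $r/e$. By induction,
\[
SU(H)=SU(N)\le\sum_jSU(N/C_N(W_j))\le e\bigl((r/e)^2+2r/e\bigr)\le r^2+2r.
\]

Suppose next that $V$ is irreducible for $H_0$ and that $K=\End_{H_0}(V)$ is infinite. Given $v_1,\dots,v_j$, let $V_j$ be the set of vectors fixed by $C_{H_0}(v_1,\dots,v_j)$, and choose $v_{j+1}\notin V_j$ if possible. The $V_j$ form a strictly increasing chain of definable $K$-subspaces, so each has infinite index in the next. Thus $V_j=V$ for some $j\le r$. Then $h\mapsto(hv_1,\dots,hv_j)$ is injective on $H_0$, and $SU(H)\le r^2$. So we may assume:
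\begin{itemize}
\item[$(\dagger)$] for every definable $H_0\le H$ of finite index, $V$ is irreducible for $H_0$ and $\End_{H_0}(V)$ is a finite field.
\end{itemize}
We are free to replace $H$ by any such $H_0$. By $(\dagger)$, $V$ has exponent a standard prime $p$, so $|V|=p^d$ with $d$ infinite. Since $p^d$ exceeds every finite power of $d$, Lemma~\ref{lem:clifford}(3) gives:
\begin{itemize}
\item[$(\ddagger)$] a conjugacy class of $H$ of size at most $d^t$, with $t\in\mathbb{N}$, is finite.
\end{itemize}

\emph{Step 2: abelian normal subgroups of $H$.} Let $Z$ be the subgroup of elements with finitely many conjugates. Any finitely many of them commute with a definable subgroup of finite index, so they lie in a finite field of endomorphisms of $V$. Thus $Z$ lies in an algebraic extension of $\mathbb{F}_p$, and so is abelian, locally finite and countable.

Let $N\unlhd H$ be internal and abelian, with $t$ homogeneous components; $t$ is finite by Lemma~\ref{lem:clifford}(1). On each component, $N$ internally generates a field of endomorphisms. The $H$-conjugates of an element $n\in N$ lie in $N$ and satisfy the characteristic polynomial of $n$ on $V$, which has at most $d$ roots in each of these fields. So $|n^H|\le d^t$, and $N\le Z$ by $(\ddagger)$. Being internal and countable, $N$ is finite.

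Take such an $N$ of largest order. For $z\in Z$, the group $\langle N,z^H\rangle$ is finite, abelian and normal, so it equals $N$. Hence $Z$ is finite. Replacing $H$ by $C_H(Z)$ does not change $Z$, so we may assume that $Z$ is central.

\emph{Step 3: abelian normal subgroups of $H/Z$.} Let $N/Z\unlhd H/Z$ be internal and abelian. By Step 2, the centre of $N$ is $Z$. Put $K=\End_H(V)$, so that $Z\le K^\times$. The group $N$ acts by conjugation on the $K$-space of internal $K$-linear maps $V\to V$, which has dimension at most $d^2$. Each $n\in N$ is a common eigenvector for this action, with character $g\mapsto[n,g]\in K^\times$. Different cosets of $Z$ give different characters, and eigenvectors with different characters are linearly independent. So $|N|\le|Z|d^2\le d^3$, and $N=Z$ by $(\ddagger)$.

\emph{Step 4: reduction to a simple group.} By Step 3, Lemma~\ref{lem:socle} applies to $H/Z$. Passing to a subgroup of finite index, we may assume that $H/Z=T_1\times\dots\times T_k$. No factor is finite, by the definition of $Z$. Let $S$ and $C$ be the preimages of $T_1$ and of $T_2\times\dots\times T_k$. They commute, since for $c\in C$ the map $s\mapsto[s,c]$ induces a homomorphism $T_1\to Z$, which must be trivial.

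Apply Lemma~\ref{lem:clifford}(2) to $S$. As $H=CS$, every translate of $W$ has the form $cW$ with $c\in C$, so $V\cong W^e$ as an $S$-module, with $e\le r$. The internal $S$-endomorphisms of $V$ therefore form a matrix ring $M_e(L)$ over an internal field $L$. This ring contains $C$, so its centre $L$ commutes with $CS=H$. By $(\dagger)$, $L$ is finite. Hence $C$ is finite, and $T=H/Z$ is simple of Lie type.

For $0\ne v\in V$ the orbit $Hv$ is infinite, so $R_v=C_H(v)Z/Z$ is a proper definable subgroup of $T$. Also $SU(T/R_v)=SU(Hv)\le r$. Corollary~\ref{cor:simple} gives $SU(H)=SU(T)\le r^2+2r$.

\emph{Step 5: the case $r=1$.} It remains to show that $(\dagger)$ cannot hold when $r=1$. Let $E$ be the ring of definable endomorphisms of $V$ modulo the ideal of those with finite image. Since $r=1$, a definable endomorphism with infinite image has finite kernel, so $E$ is a domain of characteristic $p$. A finite subgroup of $E^\times$ spans a finite domain, that is, a finite field, and so is cyclic. Now the preimage in $H$ of a Klein four-subgroup of $T$ is finite, so its image in $E^\times$ is cyclic. Hence the kernel of $H\to E^\times$ is not contained in $Z$, and it maps onto the simple group $T$.

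Choose $g_1,g_2$ in this kernel whose images generate $T$ internally. Both $g_1-1$ and $g_2-1$ vanish on subgroups of finite index in $V$, so $g_1$ and $g_2$ fix a common $v\ne0$. Then $R_v=T$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{th:main}
Let $(G,X)$ be a pseudo-finite definably primitive permutation group of finite $SU$-rank, and let $r=SU(X)$. If $G_x$ is finite, then $SU(G)=r$. If $G_x$ is infinite, we have the following.
\begin{enumerate}
\item If $\Rad(G)\neq1$, then $SU(G)\le r^2+3r$, and $SU(G)\le 2$ when $r=1$. In particular, $SU(G)\le r+(r^2+1)r$.
\item If $\Rad(G)=1$, then $(G,X)$ is
\begin{enumerate}
\item of almost simple type, with $SU(G)\le r^2+2r$, or
\item of simple diagonal action type, with $SU(G)\le 2r$, or
\item of product action type, with $SU(G)\le r^2+2r$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We have $SU(G)=r+SU(G_x)$, so we may assume that $G_x$ is infinite. By Lemma~\ref{lem:prim}, $(G,X)$ is primitive, and hence so are almost all of its finite factors.

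(1) Let $V\ne1$ be an abelian normal subgroup. It is transitive, and hence regular and self-centralising. For $1\ne v\in V$, the subgroup $\langle v^G\rangle$ is also transitive, so it equals $V$, and $V=C_G(v^G)$ is definable. Thus $G=V\rtimes G_x$ and $SU(V)=r$. The action of $G_x$ on $V$ is faithful, and it is irreducible because $G_x$ is maximal. Now apply Proposition~\ref{prop:affine}. For the last assertion, note that $r^2+3r\le r^3+2r$ when $r\ge2$.

(2) By Lemma~\ref{lem:socle}, $M=\Soc(G)=T_1\times\dots\times T_k$ has finite index in $G$, and its factors are definable. So $SU(G)=SU(M)$ and $M_x$ is infinite, which excludes type (d) of Fact~\ref{f:ons}. The $T_j$ are isomorphic, so all of them are of Lie type. As $M$ is transitive, $r=SU(M/M_x)$.

In type (a), Corollary~\ref{cor:simple} gives $SU(M)\le r^2+2r$. The other two types are handled by the same rank counts as in \cite{KR}. In type (b), $M_x$ is definably isomorphic to each $T_j$. So $r=(k-1)SU(M_x)$ and $SU(M)=k\,SU(M_x)\le2r$.

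In type (c), $M=M_1\times\dots\times M_\ell$ and $M_x=(M_1)_x\times\dots\times(M_\ell)_x$. Each $M_j$ is a product of simple factors of $M$, and so is definable, and the pair $(M_j,(M_j)_x)$ is as in type (a) or (b). Putting $r_j=SU(M_j/(M_j)_x)$, we have $r=\sum_jr_j$, and the two previous calculations give
\[
SU(M)\le\sum_j(r_j^2+2r_j)\le r^2+2r.\qedhere
\]
\end{proof}

\begin{rem}
As in \cite[Theorem 4.21]{KR}, we have assigned types only when $G_x$ is infinite. If $G_x$ is finite and $\Rad(G)=1$, the action still has the expected shape. Write $M=T_1\times\dots\times T_k$ as in Lemma~\ref{lem:socle}. The product of any $G$-orbit of factors is transitive on $X$, so has finite index in $G$; hence there is only one orbit. The product of the projections of $M_x$ to the $T_j$ is a finite group normalised by $G_x$, so it equals $M_x$ by definable primitivity. Thus $X=\prod_jT_j/(T_j)_x$. So $G$ is almost simple if $k=1$, and lies in a wreath product in its product action if $k>1$.
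\end{rem}

\begin{rem}\label{rem:reduct}
The theorem also holds if only the pure permutation group $(G,X)$ is assumed to be pseudo-finite, while ranks are computed in a richer structure of finite $SU$-rank. By the Keisler--Shelah Theorem, after passing to an ultrapower, $(G,X)$ is an ultraproduct of finite permutation groups. This reduct again has finite $SU$-rank, since a tree of parameters witnessing a dividing chain in the reduct also witnesses one in the expansion. Now read `definable' in the reduct and apply Fact~\ref{f:indec} there. Everywhere else, the proof uses only the properties of rank listed in Section~\ref{sec:prelim}, and these hold for the rank of the richer structure.
\end{rem}

\end{document}
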